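\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\pp}{\tfrac{\pi}{2}}

\title{The least period of fractional Delaunay solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The fractional Yamabe equation on $\R^n\setminus\{0\}$ has Delaunay solutions, which are periodic in $\log|x|$ after rescaling. They bifurcate from the cylinder at an explicit period $T_*$. For all $n\ge3$ and all orders $0<s<1$ we prove that every nonconstant periodic solution has period strictly larger than $T_*$. Hence the product metric on $S^1(T)\times S^{n-1}$ is, up to scaling, the only metric of constant fractional curvature in its conformal class if and only if $T\le T_*$. This is the nonlocal version of a uniqueness theorem of Schoen. The proof places all solutions in question in an explicit neighborhood of the bifurcation point, and shows by a Fourier argument that the bifurcation is supercritical throughout this neighborhood. We also show that for $T$ slightly larger than $T_*$ there is exactly one further metric, up to scaling and rotation.
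\end{abstract}

\begin{center}
{\bf\small Keywords.}
{\small Fractional Yamabe Problem, Delaunay Solutions, Minimal Period,\\ Supercritical Bifurcation, Kazdan--Warner Identity}
\end{center}

\section{Introduction}\label{s:intro}

When a trivial state of a nonlinear equation loses stability, the critical parameter can be read off from the linearization. It is much harder to decide whether nontrivial solutions exist before that parameter is reached, particularly for nonlocal equations, where no phase plane is available. A basic example from conformal geometry \cite{GZ,CG} is the fractional Yamabe equation
\begin{equation}\label{e:yamabe}
(-\Delta)^s u=\Theta_n(0)\,u^p,\qquad u>0,\qquad\text{in }\R^n\setminus\{0\}.
\end{equation}
Here $n\ge3$, $0<s<1$, and
\begin{equation}\label{e:Theta}
c=\frac n2-s,\quad d=\frac n2+s,\quad p=\frac dc,\qquad
\Theta_n(z)=4^s\,\frac{\Gamma(\frac{d+z}2)\Gamma(\frac{d-z}2)}{\Gamma(\frac{c+z}2)\Gamma(\frac{c-z}2)} .
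\end{equation}
We call a smooth solution \emph{$T$-periodic} if $u(e^Tx)=e^{-cT}u(x)$. Let $S^1(T)$ be the circle of length $T$. Up to scaling, $T$-periodic solutions are the metrics of constant fractional curvature conformal to the product metric on $S^1(T)\times S^{n-1}$, viewed as the boundary of $\mathbb H^{n+1}/\Z$. We recall three facts.
\begin{itemize}
\item Periodic solutions are radial \cite{CJSX}, so $u(x)=|x|^{-c}v(\log|x|)$ with $v$ periodic.
\item The function $v\equiv1$ is a solution, the cylinder. The linearization there has symbol $m(\xi)-p$, where $m(\xi)=\Theta_n(i\xi)/\Theta_n(0)$. It has exactly one positive zero $\omega_*$ \cite{DG}. We set
\[
T_*:=2\pi/\omega_* .
\]
\item Nonconstant periodic solutions $v$, called Delaunay solutions, can be obtained by minimizing a Sobolev quotient \cite{DDGW}.
\end{itemize}

For $s=1$ the function $v$ solves a second order ODE and $T_*=2\pi/\sqrt{n-2}$. In that case the cylinder is the only $T$-periodic solution for $T\le T_*$; see Schoen \cite{Schoen} and Bidaut-V\'eron and V\'eron \cite{BV}. By analogy, $T_*$ is called the minimal period in \cite{DDGW} for $s<1$ as well. This raises the following question.

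\begin{question}\label{q:main}
For $0<s<1$, is the cylinder the only $T$-periodic solution of \eqref{e:yamabe} whenever $T\le T_*$?
\end{question}

DelaTorre, del Pino, Gonz\'alez and Wei \cite{DDGW} proved, for $n\ge2+2s$, that there is an $L_0>0$ such that minimizers are constant for $T\le L_0$ and nonconstant for $T>L_0$. Their theorem does not address solutions other than minimizers. Jin and Xiong \cite{JX} constructed Delaunay solutions of large period for all orders $s<n/2$. For the related Hartree equation, the existence of solutions with short periods is listed as open in \cite{AFPY}.

There has been much recent progress on showing that all singular solutions are periodic. This was proved for $s$ close to $1$ in \cite{ADORW} and for $s=\frac12$ in \cite{JLX,Bogo}, and it is reported in \cite{ADORW} that Jin, Liao and Xiong have completed all $s\in(0,1)$. For integer orders see \cite{FK,Konig}. These classifications describe a family of solutions parametrized by a necksize or a Hamiltonian. To our knowledge, they do not determine which periods occur in the fractional case. No general principle forces the answer. For example, with the symbol $1+|\xi|^\alpha$ and $p=2$ the branch bends towards shorter periods when $2^\alpha<\frac32$; see \cite{NLP} and \eqref{e:expansion} below.

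We answer Question~\ref{q:main}, including the endpoint $T=T_*$.

\begin{theorem}\label{thm:main}
Let $n\ge3$ and $0<s<1$. If $0<T\le T_*$, then $u=|x|^{-c}$ is the only $T$-periodic solution of \eqref{e:yamabe}.
\end{theorem}

It follows that the least periods of Delaunay solutions fill exactly the interval $(T_*,\infty)$, and that $L_0=T_*$; see Corollary~\ref{cor:periods}. For instance, if $n=3$ and $s=\frac12$, then $T_*=\pi^2/y\approx5.15$, where $y\coth y=2$.

Our strategy is borrowed from the proof of Wright's conjecture by van den Berg and Jaquette \cite{BJ}, which answers the same kind of question for a delay equation. They pass to Fourier space and fix the phase by making the first coefficient real. They then construct an explicit neighborhood of the bifurcation point in which a contraction controls the higher modes, and check that the branch does not turn back inside it. Finally, a priori bounds show that no relevant solution lies outside the neighborhood.

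In \cite{BJ} the neighborhood is small and the estimates are verified by interval arithmetic. We need all $n$ and $s$ at once, so we implement each step differently. In Section~\ref{s:local} we work in a large neighborhood, whose size is set by the round sphere. The contraction is used there to obtain sign information on the even harmonics. An exact identity of Kazdan--Warner type \cite{KW} then converts this information into the direction of the branch (Theorem~\ref{thm:local}). In Section~\ref{s:global} we prove an a priori bound (Proposition~\ref{prop:apriori}), and Theorem~\ref{thm:main} follows from these two results. We use neither a computer nor the classification theorems quoted above.

The same analysis counts the solutions just beyond the threshold.

\begin{theorem}\label{thm:beyond}
Let $n\ge3$ and $0<s<1$. There is a $\delta>0$ such that for $T_*<T<T_*+\delta$ there is exactly one nonconstant $T$-periodic solution $v$, up to translation.
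\end{theorem}

The constant $\delta$ is not explicit. Our estimates do not cover $n=2$ or $s>1$, and we do not prove the following natural strengthening.

\begin{conjecture}
For each $T>T_*$ there is exactly one solution of least period $T$, up to translation.
\end{conjecture}

\section{Preliminaries}\label{s:prelim}

In this section we rewrite the problem in Fourier space and state the two quantitative lemmas on which the proof rests. Solutions are always positive and smooth. We put
\[
q:=p+1,\qquad \kappa:=\frac pq=\frac dn .
\]

\begin{theorem}[Theorem 1.3 in \cite{CJSX}; see also Section 1 of \cite{DDGW}]\label{thm:CJSX}
Let $u$ be a solution of \eqref{e:yamabe} with $\int u(x)(1+|x|)^{-n-2s}dx<\infty$ which is unbounded near the origin. Then $u$ is radial and decreasing in $|x|$.
\end{theorem}

A periodic solution is comparable to $|x|^{-c}$, so the theorem applies to it.

Define the operator $\cP_n$ by $(-\Delta)^s\big(|x|^{-c}h(\log|x|)\big)=|x|^{-d}(\cP_nh)(\log|x|)$. We use the following formulas from \cite{DG} and \cite[Section 2.2]{DDGW}. For smooth $h$ with $h=O(e^{\lambda|t|})$ for some $\lambda<d$,
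\begin{equation}\label{e:P}
\cP_nh(t)=\Theta_n(0)h(t)+\mathrm{p.v.}\!\int_\R\big(h(t)-h(\tau)\big)J_n(t-\tau)\,d\tau .
\end{equation}
The kernel is
\begin{equation}\label{e:J}
J_n(t)=C_{n,s}\sum_{j\ge0}A_je^{-(d+2j)|t|},\qquad A_j=\frac{(d)_j(1+s)_j}{(n/2)_j\,j!},\qquad C_{n,s}>0,
\end{equation}
where $(a)_j$ is the rising factorial. It is convex and decreasing on $(0,\infty)$. Near $0$ we have $J_n(t)=O(|t|^{-1-2s})$, and so $J_n'(t)=O(|t|^{-2-2s})$ by convexity. Moreover $\cP_ne^{zt}=\Theta_n(z)e^{zt}$ for $|\mathrm{Re}\,z|<d$. The round sphere corresponds to the classical identity
\begin{equation}\label{e:bubble}
\cP_n(\cosh t)^{-c}=\frac{\Gamma(d)}{\Gamma(c)}(\cosh t)^{-d}.
\end{equation}
The product formula for the Gamma function gives
\begin{equation}\label{e:product}
m(\xi)=\prod_{j\ge0}\frac{1+\xi^2/(c+2j)^2}{1+\xi^2/(d+2j)^2}.
\end{equation}
In particular $m(0)=1$ and $m'>0$ on $(0,\infty)$. By Stirling's formula, $m(\xi)$ grows like $\xi^{2s}$.

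Let $\omega=2\pi/T$. Except in Proposition~\ref{prop:apriori}, we regard $v$ as a $2\pi$-periodic function of $\theta=\omega t$, and write $v=\sum_{k\in\Z}v_ke^{ik\theta}$. Equation \eqref{e:yamabe} becomes
\begin{equation}\label{e:main}
Mv=v^p,\qquad\text{where}\quad (Mv)_k=m_kv_k,\quad m_k:=m(k\omega).
\end{equation}
We write $M_\omega$ when the dependence on $\omega$ matters. After a translation we may assume the phase condition
\begin{equation}\label{e:phase}
v_1=\epsilon\ge0 .
\end{equation}
For real functions we use $\langle f,g\rangle=\frac1{2\pi}\int_{-\pi}^\pi fg\,d\theta$ and the associated norm $\|\cdot\|$.

The rescaled kernel and its periodization are
\[
H(x):=\frac{J_n(x/\omega)}{\omega\,\Theta_n(0)},\qquad K(x):=\sum_{l\in\Z}H(x+2\pi l),
\]
so that
\begin{equation}\label{e:mk}
m_k=1+2\int_0^\pi(1-\cos kx)K(x)\,dx .
\end{equation}
Periodizations of $H$ are described by \eqref{e:J} and the formula
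\begin{equation}\label{e:cosh}
\sum_{l\in\Z}e^{-b|x+lL|}=\frac{\cosh b(L/2-x)}{\sinh(bL/2)}\qquad(0\le x\le L).
\end{equation}

\begin{lemma}\label{lem:sign}
Let $L\in\{\pi,2\pi\}$. Let $f_1,f_2$ be odd, $L$-periodic Lipschitz functions which are nonnegative on $(0,L/2)$ and satisfy $f_1f_2\equiv0$. Then $\langle f_1,Mf_2\rangle\le0$.
\end{lemma}

\begin{proof}
Since $f_1f_2\equiv0$, we have $|f_1(\theta)f_2(\theta')|\le C|\theta-\theta'|^2$, and \eqref{e:mk} gives
\[
\langle f_1,Mf_2\rangle=-\frac1{2\pi}\iint_{(-\pi,\pi)^2}K(\theta-\theta')f_1(\theta)f_2(\theta')\,d\theta\,d\theta'.
\]
Let $K_L=\sum_lH(\cdot+lL)$. By oddness and periodicity, the double integral is a positive multiple of
\[
\iint_{(0,L/2)^2}\big[K_L(\theta-\theta')-K_L(\theta+\theta')\big]f_1(\theta)f_2(\theta')\,d\theta\,d\theta'.
\]
By \eqref{e:cosh}, $K_L$ is a decreasing function of the distance to $L\Z$. Hence the bracket is nonnegative.
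\end{proof}

The size of our neighborhood is the constant
\[
\Lambda:=\frac{\Gamma(d+1)}{\Gamma(c+1)\,\Theta_n(0)} ,
\]
which is larger than $p$ by \eqref{e:logs}. The first quantitative lemma compares it with the symbol.

\begin{lemma}\label{lem:symbol}
We have \textup{(a)} $m(3n/4)>\Lambda$, and \textup{(b)} $m(2\omega_*)>\Lambda$.
\end{lemma}

\begin{proof}
See Appendix~\ref{app:symbol}.
\end{proof}

The second one concerns the function
\[
W(x):=-K'(x)-\kappa\cot\tfrac x2\,K(x).
\]
This expression vanishes for the kernel $|\sin\frac x2|^{-2\kappa}$ of the conformally covariant operator on the circle with critical exponent $p$; see \cite{Beckner}. The lemma says that $K$ decreases faster than this kernel.

\begin{lemma}\label{lem:kernel}
If $0<\omega\le3n/4$, then $W>0$ on $(0,\pi)$.
\end{lemma}

\begin{proof}
See Appendix~\ref{app:kernel}.
\end{proof}

\section{Local results}\label{s:local}

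\subsection{Controlling the higher modes}

\begin{definition}
Let $\cB$ be the set of pairs $(\omega,v)$, with $v$ positive and $2\pi$-periodic, such that
\[
\max p\,v^{p-1}\le\Lambda<m(2\omega).
\]
\end{definition}

By Lemma~\ref{lem:symbol}(b), $\cB$ is a neighborhood of the bifurcation point $(\omega_*,1)$. For a solution $(\omega,v)\in\cB$ we write $V=pv^{p-1}$ and
\[
\cQ(w,\tilde w):=\langle w,(M-V)\tilde w\rangle .
\]
Since $m_k\ge m_2$ for $|k|\ge2$, we have
\begin{equation}\label{e:gap}
\cQ(w,w)\ge(m_2-\Lambda)\|w\|^2\qquad\text{whenever } w_0=w_{\pm1}=0 .
\end{equation}
In $\cB$ the higher modes of a solution are determined by the lowest ones.

\begin{lemma}\label{lem:contraction}
Let $(\omega,v),(\omega,\tilde v)\in\cB$ solve \eqref{e:main}. If $v_k=\tilde v_k$ for $|k|\le1$, then $v=\tilde v$. In particular, every solution in $\cB$ that satisfies \eqref{e:phase} is even.
\end{lemma}

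\begin{proof}
The difference $w=v-\tilde v$ contains only modes $|k|\ge2$. Therefore
\[
\|w\|\le\frac1{m_2}\|Mw\|=\frac1{m_2}\|v^p-\tilde v^p\|\le\frac{\Lambda}{m_2}\|w\|,
\]
and $w=0$. For the last assertion take $\tilde v(\theta)=v(-\theta)$.
\end{proof}

Next we determine the shape of a solution. Part (b) below says that $v$ is steeper near its maximum than near its minimum. It is a nonperturbative form of the statement that the second harmonic is positive.

\begin{proposition}\label{prop:shape}
Let $(\omega,v)\in\cB$ be a nonconstant solution of \eqref{e:main} and \eqref{e:phase}. Put $f=-v'$ and $g(\theta)=f(\theta)-f(\pi-\theta)$. Then
\begin{enumerate}
\item[\textup{(a)}] $f\ge0$ on $(0,\pi)$, and $\epsilon>0$;
\item[\textup{(b)}] $g\ge0$ on $(0,\pp)$, and $g\not\equiv0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The function $f$ is odd and $Mf=Vf$. Write $f=f^+-f^-$, where $f^\pm$ are the odd periodic extensions of the positive and negative parts of $f$ on $(0,\pi)$. From $\cQ(f^\pm,f)=0$ and Lemma~\ref{lem:sign} we get
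\[
\cQ(f^+,f^+)=\cQ(f^-,f^-)=\cQ(f^+,f^-)=\langle f^+,Mf^-\rangle\le0 .
\]
Thus $\cQ(w,w)\le0$ on the span of $f^+$ and $f^-$. If both functions were nonzero, this span would contain some $w\ne0$ orthogonal to $\sin\theta$. Being odd, $w$ would have $w_0=w_{\pm1}=0$, which contradicts \eqref{e:gap}. So $f$ has one sign on $(0,\pi)$. Since $\langle f,\sin\theta\rangle=\epsilon\ge0$ and $f\not\equiv0$, assertion (a) follows.

(b) The function $g(\theta)=f(\theta)+f(\theta+\pi)$ is odd and $\pi$-periodic. It satisfies
\begin{equation}\label{e:g}
Mg=V(\pi-\theta)\,g+R,\qquad R(\theta):=\big(V(\theta)-V(\pi-\theta)\big)f(\theta).
\end{equation}
By (a), $R\ge0$ on $(0,\pp)$. Write $g=g^+-g^-$, where $g^\pm$ are the odd $\pi$-periodic extensions of the positive and negative parts of $g$ on $(0,\pp)$. The product $g^-Mg$ is even and $\pi$-periodic, so its mean can be computed on $(0,\pp)$. Hence \eqref{e:g} gives
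\[
\langle g^-,Mg\rangle\ge-\Lambda\|g^-\|^2 .
\]
On the other hand, $g^-$ contains only modes $|k|\ge2$, so Lemma~\ref{lem:sign} gives
\[
\langle g^-,Mg\rangle\le-\langle g^-,Mg^-\rangle\le-m_2\|g^-\|^2 .
\]
As $m_2>\Lambda$, we conclude that $g^-=0$.

Suppose that $g\equiv0$. Then $R\equiv0$ by \eqref{e:g}. Also $f$ is symmetric about $\pp$, so $f(\theta)>0$ at some $\theta\in(0,\pp)$. At this point $v(\theta)>v(\pi-\theta)$, and therefore $R(\theta)>0$. This is a contradiction.
\end{proof}

\subsection{The direction of the branch}

We now derive an exact formula for the distance $p-m_1$ to the bifurcation point. For $k\ge0$ let
\[
\gamma_k:=\Big(k+\frac1q\Big)m_{k+1}-\Big(k+1-\frac1q\Big)m_k,\qquad
\varphi_k(x):=\cos\tfrac x2-\cos\big(k+\tfrac12\big)x .
\]
Note that $\gamma_0=(m_1-p)/q$.

\begin{lemma}\label{lem:gamma}
For all $k\ge0$,
\[
\gamma_k=\gamma_0+4\int_0^\pi W(x)\sin\tfrac x2\,\varphi_k(x)\,dx .
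\]
\end{lemma}

\begin{proof}
Since $\kappa=1-1/q$, we have
\[
\gamma_k=\big(k+\tfrac12\big)(m_{k+1}-m_k)-\big(\kappa-\tfrac12\big)(m_{k+1}+m_k).
\]
By \eqref{e:mk},
\begin{align*}
m_{k+1}-m_k&=4\int_0^\pi\sin\big((k+\tfrac12)x\big)\sin\tfrac x2\,K\,dx,\\
m_{k+1}+m_k&=m_1+m_0+4\int_0^\pi\varphi_k\cos\tfrac x2\,K\,dx .
\end{align*}
Hence
\[
\gamma_k-\gamma_0=4\int_0^\pi\Big[\varphi_k'\sin\tfrac x2-\big(\kappa-\tfrac12\big)\varphi_k\cos\tfrac x2\Big]K\,dx .
\]
Now integrate the first term by parts. There are no boundary terms, because $\varphi_k(\pi)=0$ and $\varphi_k\sin\frac x2\,K=O(x^{2-2s})$ as $x\to0$.
\end{proof}

\begin{proposition}\label{prop:identity}
Every even solution of \eqref{e:main} satisfies
\begin{equation}\label{e:identity}
\frac{p-m_1}{2q}\,\langle v^2,\cos\theta\rangle=\int_0^\pi W(x)\sin\tfrac x2\,D(x)\,dx,
\end{equation}
where
\[
D(x):=\frac1{2\pi}\int_{-\pi}^\pi\Big(v\big(\theta-\tfrac x2\big)-v\big(\theta+\tfrac x2\big)\Big)^2\cos\theta\,d\theta .
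\]
\end{proposition}

\begin{proof}
Let $Z=v'\sin\theta+q^{-1}v\cos\theta$. Then $Zv^p=q^{-1}(v^q\sin\theta)'$, and so $\langle Z,Mv\rangle=0$. The coefficients $v_k=v_{-k}$ are real, and
\[
2Z_k=\Big(k-1+\frac1q\Big)v_{k-1}-\Big(k+1-\frac1q\Big)v_{k+1}.
\]
Collecting terms in $\sum_km_kv_kZ_k=0$, we obtain
\begin{equation}\label{e:KW}
\sum_{k\ge0}\gamma_kv_kv_{k+1}=0 .
\end{equation}
We also have $\langle v^2,\cos\theta\rangle=2\sum_{k\ge0}v_kv_{k+1}$. Finally,
\[
v\big(\theta-\tfrac x2\big)-v\big(\theta+\tfrac x2\big)=4\sum_{k\ge1}v_k\sin\tfrac{kx}2\sin k\theta ,
\]
which gives
\[
D(x)=8\sum_{k\ge1}v_kv_{k+1}\sin\tfrac{kx}2\sin\tfrac{(k+1)x}2=4\sum_{k\ge0}v_kv_{k+1}\varphi_k(x).
\]
Inserting Lemma~\ref{lem:gamma} into \eqref{e:KW} yields \eqref{e:identity}. Sum and integral may be interchanged, since $v$ is smooth, $|\varphi_k(x)|\le(k+1)^2x^2$, and $W(x)=O(x^{-2-2s})$.
\end{proof}

We can now show that the bifurcation is supercritical in all of $\cB$.

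\begin{theorem}\label{thm:local}
If $(\omega,v)\in\cB$ is a nonconstant solution of \eqref{e:main}, then $\omega<\omega_*$.
\end{theorem}

\begin{proof}
We may assume \eqref{e:phase}, so that $v$ is even. Let $f$ and $g$ be as in Proposition~\ref{prop:shape}. Since $f$ has mean zero,
\[
m_1\|f\|^2\le\langle f,Mf\rangle=\langle f,Vf\rangle\le\Lambda\|f\|^2 .
\]
Lemma~\ref{lem:symbol}(a) therefore gives $\omega<3n/4$, and so $W>0$ by Lemma~\ref{lem:kernel}.

We claim that $D\ge0$ on $(0,\pi)$. Fix $h=x/2\in(0,\pp)$ and put $\Delta(\theta)=v(\theta-h)-v(\theta+h)$. Since $\Delta^2$ is even,
\begin{equation}\label{e:D}
D(x)=\frac1\pi\int_0^{\pi/2}\big[\Delta(\theta)^2-\Delta(\pi-\theta)^2\big]\cos\theta\,d\theta .
\end{equation}
By Proposition~\ref{prop:shape}(a), $v$ is a nondecreasing function of $\cos\theta$. As $\cos(\theta-h)\ge\cos(\theta+h)$ for $\theta\in[0,\pi]$, we have $\Delta\ge0$ on $[0,\pi]$.

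Next let $E(\theta)=v(\theta)+v(\theta+\pi)$. This function is even and $\pi$-periodic, and $E'=-g$. By Proposition~\ref{prop:shape}(b), it is a nondecreasing function of $\cos2\theta$. For $\theta\in[0,\pp]$ we have $\cos2(\theta-h)\ge\cos2(\theta+h)$, and hence
\[
\Delta(\theta)-\Delta(\pi-\theta)=E(\theta-h)-E(\theta+h)\ge0 .
\]
So the integrand in \eqref{e:D} is nonnegative, which proves the claim. Moreover, Proposition~\ref{prop:shape} gives
\[
\lim_{x\to0}\frac{D(x)}{x^2}=\frac1\pi\int_0^{\pi/2}g(\theta)\big[f(\theta)+f(\pi-\theta)\big]\cos\theta\,d\theta
\ge\frac1\pi\int_0^{\pi/2}g^2\cos\theta\,d\theta>0 .
\]
Thus the right hand side of \eqref{e:identity} is positive. On the left hand side,
\[
\langle v^2,\cos\theta\rangle=\frac2\pi\int_0^\pi vf\sin\theta\,d\theta>0 .
\]
We conclude that $m(\omega)=m_1<p=m(\omega_*)$.
\end{proof}

For Theorem~\ref{thm:beyond} we also need a finer description very close to the bifurcation point. Let $\cA$ be the Banach algebra of even real functions with norm $\|v\|_\cA=\sum_k|v_k|$, and let $\cA_0=\{z\in\cA:z_{\pm1}=0\}$. We use the rescaling by the first mode from \cite{BJ}.

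\begin{proposition}\label{prop:branch}
There are $\eta,\epsilon_0>0$ and an analytic curve $(\omega_\epsilon,v_\epsilon)\in\R\times\cA$, $|\epsilon|<\epsilon_0$, with the following properties.
\begin{enumerate}
\item[\textup{(a)}] If $(\omega,v)$ is a nonconstant even solution of \eqref{e:main} and \eqref{e:phase} with $|\omega-\omega_*|+\|v-1\|_\cA<\eta$, then $0<\epsilon<\epsilon_0$ and $(\omega,v)=(\omega_\epsilon,v_\epsilon)$.
\item[\textup{(b)}] The map $\epsilon\mapsto\omega_\epsilon$ is strictly decreasing on $(0,\epsilon_0)$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{e:product}, $|1/m(k\omega)|\le1$ for complex $\omega$ with $|\arg\omega|<\pi/4$. Hence $M_\omega^{-1}$ is analytic in $\omega$ as an operator on $\cA$. The map $v\mapsto v^p$ is analytic on the ball $\|v-1\|_\cA<1$. Therefore
\[
\mathcal F_\epsilon(\omega,z):=\epsilon^{-1}\big(v-M_\omega^{-1}v^p\big),\qquad v=1+\epsilon(2\cos\theta+z),\quad z\in\cA_0,
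\]
extends analytically to $\epsilon=0$, with $\mathcal F_0(\omega,z)=(1-pM_\omega^{-1})(2\cos\theta+z)$. At $(\omega_*,0)$ the map $\mathcal F_0$ vanishes, and its derivative is
\[
(\dot\omega,\dot z)\mapsto\frac{2m'(\omega_*)}p\,\dot\omega\cos\theta+(1-pM_{\omega_*}^{-1})\dot z .
\]
This is invertible from $\R\times\cA_0$ to $\cA$, because $m_0<p<m_2$. The implicit function theorem provides a locally unique analytic curve of zeros.

Let $v=1+2\epsilon\cos\theta+\tilde z$, with $\tilde z\in\cA_0$, be a solution as in (a). Projecting the equation onto $\cA_0$ gives $\|\tilde z\|_\cA\le C(\epsilon+\|\tilde z\|_\cA)^2$. For small $\eta$ this implies $\|\tilde z\|_\cA\le C'\epsilon^2$. So $\epsilon>0$, and $z=\tilde z/\epsilon$ lies in the region of uniqueness. This proves (a).

In the rest of the proof, $m_2$ and $\gamma_k$ are evaluated at $\omega_*$. The equations for the modes $k\ne\pm1$ give
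\[
v_\epsilon=1+2\epsilon\cos\theta+\epsilon^2(\alpha_0+2\alpha_2\cos2\theta)+O(\epsilon^3),\qquad
\alpha_0=-p,\quad\alpha_2=\frac{p(p-1)}{2(m_2-p)} .
\]
The equation for the first mode then reads
\begin{equation}\label{e:expansion}
\begin{aligned}
m(\omega_\epsilon)-p&=\frac{p(p-1)}2\,(2\alpha_0+2\alpha_2+p-2)\,\epsilon^2+O(\epsilon^3)\\
&=-\alpha_2\big[(p+2)m_2-p(2p+1)\big]\epsilon^2+O(\epsilon^3).
\end{aligned}
\end{equation}
The bracket equals $q\gamma_1$. We have $\gamma_0=0$ and $\varphi_1=2\sin x\sin\frac x2>0$ on $(0,\pi)$. Also $\omega_*<3n/4$, by Lemma~\ref{lem:symbol}(a) and $\Lambda>p$. Lemmas~\ref{lem:gamma} and~\ref{lem:kernel} thus give $\gamma_1>0$. Assertion (b) follows after decreasing $\epsilon_0$ and $\eta$.
\end{proof}

\section{Global results}\label{s:global}

It remains to show that no solution with $\omega\ge\omega_*$ lies outside $\cB$. We do this by proving that a periodic solution never exceeds the maximum of the spherical solution. A nonexplicit upper bound, uniform as $s\to1$, is proved in \cite{ADORW}. Here the value of the constant matters, since there is little room in Lemma~\ref{lem:symbol}(b) when $n=3$.

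\begin{proposition}\label{prop:apriori}
Let $v(t)$ be a periodic solution of $\cP_nv=\Theta_n(0)v^p$. Then
\[
|v'|<cv\qquad\text{and}\qquad p\,v^{p-1}\le\Lambda .
\]
\end{proposition}

\begin{proof}
Define $h_\pm(t)=e^{\pm t}(cv\pm v')$. Theorem~\ref{thm:CJSX} gives $h_-\ge0$. Applied to the solution $v(-t)$, it gives $h_+\ge0$.

Replacing $n$ by $n+2$ increases $c$ and $d$ by one. So \eqref{e:Theta} implies
\[
(c\pm z)\,\Theta_{n+2}(z\pm1)=(d\pm z)\,\Theta_n(z).
\]
We apply this to each term of the Fourier series of $v$. Using $d=pc$, we obtain
\begin{equation}\label{e:hpm}
\cP_{n+2}h_\pm=e^{\pm t}(d\pm\partial_t)\cP_nv=\Theta_n(0)\,pv^{p-1}h_\pm .
\end{equation}
Neither function vanishes identically, because $v$ is positive and periodic. At a zero of $h_\pm$, the left hand side of \eqref{e:hpm} would be negative by \eqref{e:P}, while the right hand side would vanish. Hence $h_\pm>0$, which is the first assertion.

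We claim that $Q=h_+/h_-$ is nondecreasing. Write $J=J_{n+2}$. By \eqref{e:hpm} and \eqref{e:P},
\begin{equation}\label{e:Q}
\mathrm{p.v.}\!\int_\R J(t-\tau)h_-(\tau)\big(Q(\tau)-Q(t)\big)\,d\tau=0\qquad\text{for all }t .
\end{equation}
Suppose the claim fails. Since $e^{-2t}Q(t)$ is periodic, the ratio $Q(t_1)/Q(t_2)$ attains its maximum over $t_1\le t_2$, and this maximum exceeds $1$. Fix a maximizing pair $t_1<t_2$, and put $Q_i=Q(t_i)$ and $J^i(\tau)=J(t_i-\tau)$. Then
\[
Q_1>Q_2,\qquad Q\le Q_1\ \text{ on }(-\infty,t_2],\qquad Q\ge Q_2\ \text{ on }[t_1,\infty).
\]
In particular $Q'(t_i)=0$, so the integral in \eqref{e:Q} converges absolutely at $t=t_i$. Consider
\[
\Phi:=J^1\,(Q-Q_1)-J^2\,(Q-Q_2).
\]
On $(t_1,t_2)$ we clearly have $\Phi\le0$. On $(-\infty,t_1)$ we have $J^1\ge J^2$, so $\Phi\le J^2\,(Q_2-Q_1)<0$. On $(t_2,\infty)$ we have $J^2\ge J^1$, so $\Phi\le J^1\,(Q_2-Q_1)<0$. But \eqref{e:Q} gives $\int\Phi h_-\,d\tau=0$. This contradiction proves the claim.

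Now translate $v$ so that it attains its maximum at $t=0$. Then $Q(0)=1$, and so
\[
h_+-h_-=2(\cosh t)^{1-c}\big(v\cosh^ct\big)'
\]
is nonnegative for $t>0$ and nonpositive for $t<0$. Therefore $w=v-v(0)(\cosh t)^{-c}$ is nonnegative. It vanishes at $0$, so $\cP_nw(0)\le0$ by \eqref{e:P}. In view of \eqref{e:bubble}, this says that
\[
\Theta_n(0)\,v(0)^{p-1}\le\Gamma(d)/\Gamma(c).
\]
Multiplying by $p=d/c$ gives the second assertion.
\end{proof}

\subsection{A proof of the lower bound on the period}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $u$ be a $T$-periodic solution with $T\le T_*$. By Theorem~\ref{thm:CJSX} it corresponds to a solution $v$ of \eqref{e:main} with $\omega\ge\omega_*$. Proposition~\ref{prop:apriori} and Lemma~\ref{lem:symbol}(b) give
\[
p\,v^{p-1}\le\Lambda<m(2\omega_*)\le m(2\omega).
\]
Hence $(\omega,v)\in\cB$. By Theorem~\ref{thm:local}, $v$ is constant, and therefore $v\equiv1$.
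\end{proof}

Combining this with the variational construction of \cite{DDGW}, we obtain the complete set of periods.

\begin{corollary}\label{cor:periods}
A nonconstant solution of least period $T$ exists if and only if $T>T_*$. The quotient $\langle v,Mv\rangle/\|v\|_{L^q}^2$ is minimized only by constants if $T\le T_*$, and only by nonconstant functions if $T>T_*$.
\end{corollary}

\begin{proof}
The exponent $q$ is subcritical for $H^s$ on the circle. So, as in \cite{DDGW}, minimizers exist, and each of them is a multiple of a smooth positive solution. For $T\le T_*$ we apply Theorem~\ref{thm:main}.

For $T>T_*$ we have $m_1<p$. The second variation at a constant in the direction $\cos\theta$ is then negative, so minimizers are nonconstant. Since $K$ is symmetric decreasing, the rearrangement inequality on the circle \cite{BT} shows that the symmetric decreasing rearrangement of a positive minimizer is again a minimizer. It is nonconstant and monotone on $(0,\pi)$, so its least period in $t$ is $T$.
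\end{proof}

\subsection{Towards uniqueness for every period}

Proposition~\ref{prop:branch} concerns only solutions close to the cylinder. The endpoint case $T=T_*$ of Theorem~\ref{thm:main} lets us remove this restriction.

\begin{proof}[Proof of Theorem~\ref{thm:beyond}]
Existence follows from Corollary~\ref{cor:periods}. For uniqueness, consider any sequence of nonconstant solutions $(\omega_i,v^{(i)})$ of \eqref{e:main} and \eqref{e:phase} with $\omega_i\to\omega_*$. For large $i$ they lie in $\cB$, by Proposition~\ref{prop:apriori} and Lemma~\ref{lem:symbol}(b). Hence they are even, by Lemma~\ref{lem:contraction}.

Integrating \eqref{e:main} shows that $\max v^{(i)}\ge1$. Together with Proposition~\ref{prop:apriori}, this implies that the $v^{(i)}$ are uniformly Lipschitz and uniformly bounded above and away from zero. The operators $M_{\omega_i}^{-1}$ gain $2s$ derivatives uniformly in $i$. By bootstrapping, the sequence is bounded in every Sobolev space, and so it is precompact in $C^\infty$.

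Each limit is a positive solution with $\omega=\omega_*$, and hence equals $1$ by Theorem~\ref{thm:main}. Thus $v^{(i)}\to1$ in $\cA$. It follows that for $\omega$ close enough to $\omega_*$, every nonconstant solution satisfying \eqref{e:phase} lies on the curve of Proposition~\ref{prop:branch}(a). By part (b) of that proposition, there is at most one such solution for each $\omega$.
\end{proof}

\appendix

\section{Appendix: Estimates on the symbol}\label{app:symbol}

In this appendix we prove Lemma~\ref{lem:symbol}. For $a,\xi>0$ define
\[
\sigma_\xi(a):=\frac2a-\frac{2a}{a^2+\xi^2}=\frac{2\xi^2}{a(a^2+\xi^2)},\qquad
\mu_\xi(a):=\sum_{j\ge0}\sigma_\xi(a+2j),\qquad
\beta(a):=\int_0^\infty\frac{e^{-at}}{1+e^{-t}}\,dt .
\]
The function $\beta$ is convex and satisfies $\beta(a)+\beta(a+1)=1/a$. From $2e^{-t/2}\le1+e^{-t}\le2$ we get $\frac1{2a}\le\beta(a)\le\frac1{2a-1}$ for $a>\frac12$.

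Let $\psi=\Gamma'/\Gamma$. The duplication formula gives $\psi(a+1)-\log2-\psi(a/2)=1/a+\beta(a)$. Together with \eqref{e:product}, this yields
\begin{equation}\label{e:logs}
\log p=\int_c^d\frac{da}a,\qquad
\log m(\xi)=\int_c^d\mu_\xi(a)\,da,\qquad
\log\Lambda=\int_c^d\Big(\frac1a+\beta(a)\Big)da .
\end{equation}
Hence $\log(m(\xi)/p)=\int_c^dF_\xi$ and $\log(m(\xi)/\Lambda)=\int_c^dG_\xi$, where
\[
F_\xi(a):=\mu_\xi(a+2)+\frac1a-\frac{2a}{a^2+\xi^2},\qquad
G_\xi(a):=\mu_\xi(a+2)+\beta(a+1)-\frac{2a}{a^2+\xi^2}.
\]
A direct computation gives
\[
\frac{d^2}{da^2}\,\frac{2a}{a^2+\xi^2}=\frac4{a^3}\,\chi\Big(\frac{\xi^2}{a^2}\Big),\qquad \chi(y):=\frac{1-3y}{(1+y)^3}.
\]
We have $\chi<1$ on $(0,\infty)$, $\chi<\frac12$ on $[\frac19,\infty)$, and $\chi\le0$ on $[\frac13,\infty)$. Therefore $\sigma_\xi$ and $\mu_\xi$ are convex, $F_\xi$ is convex on $(0,3\xi]$, and $G_\xi$ is convex on $(0,\sqrt3\,\xi]$.

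We will repeatedly use the following property. The mean of a convex function over $[c,d]=[\frac n2-s,\frac n2+s]$ is nondecreasing in $s$, and is at least its value at $n/2$.

The trapezoidal rule for the convex function $\sigma_\xi$ gives $2\mu_\xi(a)\ge\log(1+\xi^2/a^2)+\sigma_\xi(a)$. Consequently
\begin{equation}\label{e:Glower}
G_\xi\Big(\frac n2\Big)\ge\frac12\log\Big(1+\frac{4\xi^2}{(n+4)^2}\Big)+\frac12\sigma_\xi\Big(\frac n2+2\Big)+\frac1{n+2}-\frac{4n}{n^2+4\xi^2}.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:symbol}(a)]
Let $\xi=3n/4$. Then $\frac n2+1\le\sqrt3\,\xi$, so it suffices to show that $G_\xi(n/2)>0$. For $n=3$, the right hand side of \eqref{e:Glower} exceeds $0.17+0.08+0.2-0.42>0$. For $n\ge4$ it exceeds
\[
\frac12\log\frac{25}{16}-\frac{3n+32}{13n(n+2)}>0.22-0.15>0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:symbol}(b)]
We first show that
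\begin{equation}\label{e:omegalower}
\omega_*\ge\sqrt{n-2}\qquad\text{for }3\le n\le28 .
\end{equation}
Let $\xi=\sqrt{n-2}$. In this range $\frac n2+1\le3\xi$, so $F_\xi$ is convex on $[\frac n2-1,\frac n2+1]$. For $s=1$ the product \eqref{e:product} telescopes to $1+\xi^2/c^2=p$, so the mean of $F_\xi$ over this interval is zero. For $s<1$ the mean over $[c,d]$ is therefore nonpositive. Hence $m(\xi)\le p$, which is \eqref{e:omegalower}.

\emph{The case $4\le n\le28$.} Let $\xi=2\sqrt{n-2}$, so that $\frac n2+1\le\sqrt3\,\xi$. In this range
\[
\frac{4\xi^2}{(n+4)^2}=\frac{16(n-2)}{(n+4)^2}\ge\frac25,\qquad
\frac{4n}{n^2+4\xi^2}-\frac1{n+2}\le\frac4{n+8}-\frac1{n+2}\le\frac16 .
\]
By \eqref{e:Glower}, $G_\xi(n/2)\ge\frac12\log\frac75-\frac16>0$. Thus $m(\xi)>\Lambda$, and $2\omega_*\ge\xi$ by \eqref{e:omegalower}.

\emph{The case $n=3$.} For $s=\frac12$ we have $m(\xi)=\frac{\pi\xi}2\coth\frac{\pi\xi}2$, $p=2$ and $\Lambda=\pi$. In particular
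\[
m(2)=\pi\coth\pi>\Lambda,\qquad m(9/8)<1.88<p .
\]
The functions $G_2$ and $F_{9/8}$ are convex on $[\frac12,\frac52]$. Hence the first inequality persists for $s\ge\frac12$, and we conclude with \eqref{e:omegalower}. The second one persists for $s\le\frac12$. In that case $2\omega_*>9/4=3n/4$, and we conclude with part (a).

\emph{The case $n\ge29$.} At $\xi^2=cd$ the first factor in \eqref{e:product} equals $p$, and the others exceed $1$. So $\omega_*^2<cd$. For $a\ge c$ it follows that
\[
\frac{\sigma_{2\omega_*}(a)}{\sigma_{\omega_*}(a)}=\frac{4(a^2+\omega_*^2)}{a^2+4\omega_*^2}\ge\frac{4(c+d)}{c+4d}>\frac{8n}{5n+6}.
\]
By \eqref{e:logs}, $\log m(2\omega_*)>\frac{8n}{5n+6}\log p$. On the other hand, for $a\ge\frac n2-1$ we have $a\beta(a)\le\frac a{2a-1}\le\frac{n-2}{2n-6}$, so that $\log\Lambda\le\frac{3n-8}{2n-6}\log p$. Finally, the inequality $\frac{8n}{5n+6}\ge\frac{3n-8}{2n-6}$ is equivalent to $(n-2)(n-24)\ge0$.
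\end{proof}

\section{Appendix: Estimates on the kernel}\label{app:kernel}

In this appendix we prove Lemma~\ref{lem:kernel}. Throughout, $0<\omega\le3n/4$. For $x>0$, the function $H(x)$ is a positive multiple of $\sum_jA_je^{-b_jx}$, where
\[
b_j:=\frac{d+2j}\omega\ge\frac43\kappa>\frac23 .
\]
We first bound its logarithmic derivative.

\begin{lemma}\label{lem:decay}
Let $\Phi$ be either $H$ or $-H'$. For $0<x<y$ we have
\begin{align}
-\frac{\Phi'(x)}{\Phi(x)}&\ge\frac{1+s}x+\frac29,\label{e:decay1}\\
\frac{\Phi(y)}{\Phi(x)}&\le e^{-2(y-x)/3}\,\frac{1-e^{-8x/9}}{1-e^{-8y/9}}.\label{e:decay2}
\end{align}
\end{lemma}

\begin{proof}
Let $\nu=2/\omega$. We can write $\Phi(x)=e^{-dx/\omega}S(e^{-\nu x})$ with $S(z)=\sum_jB_jz^j$, where $B_j$ is a positive multiple of $A_j$ or of $b_jA_j$. In both cases \eqref{e:J} gives $(j+1)B_{j+1}\ge(j+1+s)B_j$. Hence $(1-z)S'\ge(1+s)S$ on $(0,1)$, and so
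\begin{equation}\label{e:rate}
-\frac{\Phi'(x)}{\Phi(x)}\ge\frac d\omega+\frac{(1+s)\nu}{e^{\nu x}-1}.
\end{equation}
Since $\frac\nu{e^{\nu x}-1}\ge\frac1x-\frac\nu2$, the right hand side is at least $\frac{1+s}x+\frac{n-2}{2\omega}$. Also $\frac{n-2}{2\omega}\ge\frac{2(n-2)}{3n}\ge\frac29$. This proves \eqref{e:decay1}.

Next, $d/\omega\ge n\nu/4\ge\max\{\frac23,\frac34\nu\}$. The function $\frac\nu{e^{\nu x}-1}$ is decreasing in $\nu$, whereas $\frac34\nu+\frac\nu{e^{\nu x}-1}=\frac\nu4+\frac\nu2\coth\frac{\nu x}2$ is increasing. We use the first fact if $\nu\le\frac89$, and the second if $\nu\ge\frac89$. In both cases the right hand side of \eqref{e:rate} is at least
\[
\frac23+\frac{8/9}{e^{8x/9}-1}.
\]
Integrating from $x$ to $y$ gives \eqref{e:decay2}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:kernel}]
\emph{The range $\pp\le x<\pi$.} Write $x=\pi-y$. By \eqref{e:cosh}, $W(x)$ is a positive multiple of
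\[
\sum_{j\ge0}\frac{A_j\cosh b_jy}{\sinh b_j\pi}\Big(b_j\tanh b_jy-\kappa\tan\frac y2\Big).
\]
Each bracket is at least $\kappa\big(\frac43\tanh\frac{2y}3-\tan\frac y2\big)$. This function is concave on $[0,\pp]$ and vanishes at $0$. It is positive at $\pp$, because $\tanh\frac\pi3>0.78$. Hence $W(x)>0$.

\emph{The range $0<x\le\pp$.} Here we compare $K$ with its main term $H(x)$. We have
\[
K(x)=H(x)+H(2\pi-x)+H(2\pi+x)+H(4\pi-x)+\cdots .
\]
All arguments $y$ other than $x$ satisfy $y\ge3\pi/2$, so that $(1-e^{-8y/9})^{-1}<1.016$. For $\Phi=H$ or $\Phi=-H'$, estimate \eqref{e:decay2} gives
\[
\frac{\Phi(2\pi-x)}{\Phi(x)}\le1.016\,e^{-4\pi/3}\big(e^{4x/3}-e^{4x/9}\big)\le\frac x{16}.
\]
The last inequality holds because the middle expression is convex, vanishes at $0$, and is less than $0.095<\pi/32$ at $x=\pp$.

The remaining arguments $2\pi+x,\ 4\pi-x,\ 4\pi+x,\dots$ exceed $x$ by at least $2\pi,\ 3\pi,\ 4\pi,\dots$, respectively. By \eqref{e:decay2}, their total contribution to $K(x)/H(x)$ is at most
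\[
1.016\cdot\frac{8x}9\cdot\frac{e^{-4\pi/3}}{1-e^{-2\pi/3}}<0.016\,x<\frac x{48}.
\]
Thus $K(x)\le(1+\frac x{12})H(x)$. Since $\cot\frac x2\le\frac2x$, we obtain
\begin{equation}\label{e:Kupper}
\kappa\cot\tfrac x2\,K(x)\le\frac{2\kappa}x\Big(1+\frac x{12}\Big)H(x).
\end{equation}

The series
\[
-K'(x)=|H'(x)|-|H'(2\pi-x)|+|H'(2\pi+x)|-\cdots
\]
is alternating with decreasing terms, so $-K'(x)\ge(1-\frac x{16})|H'(x)|$. Moreover $2\kappa=1+\frac{2s}n\le1+\frac{2s}3$, which implies $\frac{1+s}x+\frac29\ge\frac{2\kappa}x(1+\frac{2x}9)$ for $x\le\frac94$. Using \eqref{e:decay1}, we find
\begin{equation}\label{e:Klower}
-K'(x)\ge\frac{2\kappa}x\Big(1+\frac{2x}9\Big)\Big(1-\frac x{16}\Big)H(x).
\end{equation}
Subtracting \eqref{e:Kupper} from \eqref{e:Klower} gives
\[
W(x)\ge2\kappa\,\frac{11-2x}{144}\,H(x)>0 .\qedhere
\]
\end{proof}

\end{document}
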